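\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ph}{\widehat{P}_h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hor}{\mathrm{hor}}

\begin{document}

\title[Quantum limits of contact Laplacians without normal forms]{Quantum limits of perturbed sub-Riemannian contact Laplacians without normal forms}
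\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Arnaiz and Rivi\`ere on eigenfunctions of perturbed sub-Riemannian Laplacians on the unit tangent bundle of a surface. This theorem splits the mass escaping to infinity in the cotangent space into quantized levels, each one invariant under its own vector field. We test the eigenfunctions against differential operators and recover the limit measure from its moments. The levels then come from a product formula for ladder operators, and the invariance from a commutator with a contact vector field. No normal form and no microlocalization near the characteristic cone are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM=SM$ be the unit tangent bundle of a closed oriented Riemannian surface $(M,g)$ with curvature $K$. We write $X$ for the generator of the geodesic flow, $V$ for the generator of the rotations of the fibers, and $X_\perp=[X,V]$. These fields form a frame of $T\cM$, preserve the Liouville measure $\mu_L$, and satisfy \cite[\S3.5]{PSU}
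\begin{equation}\label{e:frame}
[X,X_\perp]=-KV,\qquad [X,V]=X_\perp,\qquad [X_\perp,V]=-X.
\end{equation}
Fix $Q,W\in\cC^\infty(\cM,\IR)$ with $\|Q\|_{\cC^0}<1$, and consider the symmetric operator
\[
\Ph:=-h^2(X_\perp^2+V^2)-ih^2QX-\frac{ih^2}{2}X(Q)+W,\qquad 0<h\leq1,
\]
on $L^2(\cM,\mu_L)$. It is hypoelliptic \cite{RS}, so its eigenfunctions are smooth. This qualitative fact is all that we take from the theory of hypoelliptic operators.

\subsection{Quantum limits and semiclassical measures}

Throughout the article, $h$ runs through a sequence tending to $0$, and $\psi_h\in\cC^\infty(\cM)$ solves
\begin{equation}\label{e:eigen}
\Ph\psi_h=\lambda_h\psi_h,\qquad \|\psi_h\|_{L^2}=1,\qquad \lambda_h\to\lambda_0\in\IR.
\end{equation}
After an extraction, $|\psi_h|^2\mu_L$ converges weakly to a probability measure $\nu$, called a \emph{quantum limit}. We may also assume that there is a finite nonnegative measure $w$ on $T^*\cM$, the \emph{semiclassical measure}, such that
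\[
\la\Op_h(s)\psi_h,\psi_h\ra\longrightarrow\int s\,dw\qquad\text{for all } s\in\cC_c^\infty(T^*\cM).
\]
For $(q,p)\in T^*\cM$, put $H_1=p(X)$, $H_2=p(X_\perp)$, $H_3=p(V)$ and $\cE=H_2^2+H_3^2+W$. As usual (see Appendix~\ref{a:pdo}),
\begin{equation}\label{e:w}
\supp w\subset\cE^{-1}(\lambda_0),\qquad \int\{s,\cE\}\,dw=0\quad\text{for all } s\in\cC_c^\infty(T^*\cM).
\end{equation}
Since $H_1$ is unbounded on $\cE^{-1}(\lambda_0)$, the measure $w$ can miss part of the mass. With $\pi:T^*\cM\to\cM$ the projection, the missing part is
\[
\nu_\infty:=\nu-\pi_*w.
\]

\subsection{Decomposition and invariance of $\nu_\infty$}

For a function $f$ on $\cM$, let $\Omega_f:=V(f)X_\perp-X_\perp(f)V$. Our purpose is to give a new proof of the following result \cite[Th.~1.1]{AR}.\footnote{Numbers of statements and sections in \cite{AR} refer to the arXiv version of June 2023.}

\begin{theo}[Arnaiz--Rivi\`ere]\label{t:main}
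Assume that $\lambda_0>\max W$, and define
\[
Y_W:=X+\Omega_{\ln(\lambda_0-W)},\qquad Y^\pm_{W,Q,k}:=\big(\pm(2k+1)+Q\big)Y_W-\Omega_Q .
\]
There are nonnegative Radon measures $\overline\nu_\infty$ and $(\nu^\pm_{k,\infty})_{k\geq0}$ on $\cM$ such that
\[
\nu_\infty=\overline\nu_\infty+\sum_{k=0}^\infty\big(\nu^+_{k,\infty}+\nu^-_{k,\infty}\big)
\]
and, for all $a\in\cC^1(\cM)$ and $k\geq0$,
\[
\int_\cM Y_W(a)\,d\overline\nu_\infty=0,\qquad \int_\cM Y^\pm_{W,Q,k}(a)\,d\nu^\pm_{k,\infty}=0.
\]
\end{theo}

\begin{rema}
We also prove the finer statement \cite[Th.~7.1]{AR}, which is Theorem~\ref{t:lifted} below. It allows any $\lambda_0$, and describes a lift $\mu_\infty$ of $\nu_\infty$ to $\cM\times\IR$ whose second variable $E$ records the value of $-ih^2X$.
\end{rema}

The proof has three steps.
\begin{itemize}
\item An integration by parts shows that $D\psi_h$ is bounded in $L^2$ for every $D$ in the algebra generated by smooth functions, $hX_\perp$, $hV$ and $h^2X$. The mass at infinity thus defines a positive linear functional $\Lambda$ on this algebra.
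\item The values of $\Lambda$ on polynomials in $-ih^2X$ are the moments of $\mu_\infty$. Its positivity on powers of the ladder operators gives polynomial inequalities on $\supp\mu_\infty$, and these force the quantized levels.
\item The commutator of $\Ph$ with the contact vector field $aX-\Omega_a$ lies in the algebra, and $\Lambda$ vanishes on it. This is the invariance equation, up to squares of ladder operators, on which $\Lambda$ vanishes too.
\end{itemize}

\subsection{Related results and origin of the ideas}

For $Q=W=0$, the invariance of $\nu_\infty$ under $X$ is due to Colin de Verdi\`ere, Hillairet and Tr\'elat \cite[Th.~B]{CHT}, who use a Birkhoff normal form and Fourier integral operators. The proof in \cite{AR} is the only one of Theorem~\ref{t:main} that we know. It works in isothermal charts, starts from the Rothschild--Stein estimate, and defines $\mu_\infty$ by a triple limit with cutoffs near the cone $\{H_2=H_3=0\}$. The levels are obtained by an induction on microlocalized ladder operators, and the invariance by normal forms for both $H_1$ and the test function. That scheme was pushed further in \cite{Ri}. Other descriptions of the levels rely on operator-valued symbols: see \cite{FF} for groups of Heisenberg type, \cite{Be} for unperturbed operators on contact metric manifolds, and \cite{Ar} for the Martinet sub-Laplacian. The argument below uses none of these constructions. It needs only the standard pseudodifferential calculus, and only in order to deal with $w$.

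No statement of \cite{AR} is used in our proof, but several ideas come from there. The variable $E$, which has antecedents in \cite{BS,AS}, and the use of ladder operators are taken from \cite{AR}. The symbol of our contact vector field is the leading part of the test symbol of \cite[\S6]{AR}, and the commutator in Lemma~\ref{l:squares} is an operator version of the cohomological equation of \cite[\S5.1]{AR}. The remaining tools are classical. The a priori estimate is in the spirit of Kohn's method \cite{Ko}. Quantum limits are treated as states on an algebra in \cite{Ze}, and the passage from a positive functional to a measure is the operator approach to the moment problem \cite{Sc}. Commuting with a vector field is the virial, or Rellich--Pohozaev, method, used on the Heisenberg group in \cite{GL}. What is new here is the observation that the moments suffice, so that the normal forms can be replaced by Lemmas~\ref{l:squares} and~\ref{l:contact}.

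\subsection{Organization of the article}

Section~\ref{s:conventions} introduces the algebra and the functional $\Lambda$. We construct $\mu_\infty$ and locate its support in Section~\ref{s:support}, and we prove its invariance in Section~\ref{s:invariance}. The two theorems are deduced in Section~\ref{s:summary}. Appendix~\ref{a:pdo} lists the textbook facts on pseudodifferential operators that we use. Appendix~\ref{a:comparison}, which the proofs do not depend on, checks that our $\mu_\infty$ is the measure defined in \cite{AR}.

\section{Semiclassical conventions and a priori estimates}\label{s:conventions}

Norms and scalar products without a subscript are those of $L^2(\cM,\mu_L)$, and constants never depend on $h$. We fix $\theta\in\cC_c^\infty((-1,1),[0,1])$ equal to $1$ near $0$, and we set
\[
U(q):=\lambda_0-W(q),\qquad F(q,E):=U(q)-EQ(q),\qquad (q,E)\in\cM\times\IR .
\]

\subsection{An algebra of differential operators}

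Consider the symmetric operators
\[
A:=-ihX_\perp,\qquad B:=-ihV,\qquad T:=-ih^2X,\qquad N:=A^2+B^2 .
\]
Then $\Ph=N+QT+W-\frac{ih^2}{2}X(Q)$, and \eqref{e:frame} becomes
\begin{equation}\label{e:ABT}
[A,B]=iT,\qquad [T,A]=ih^2KB,\qquad [T,B]=-ih^2A .
\end{equation}
A \emph{word} is a product, possibly empty, of the letters $A$, $B$, $T$. Let $\cA_m$ be the space of finite sums of operators $h^jaL$, where $j\geq0$, $a\in\cC^\infty(\cM)$ and $L$ is a word with at most $m$ letters. The union $\cA$ of these spaces is an algebra, stable under formal adjoints. By \eqref{e:ABT} and the Leibniz rule,
\begin{equation}\label{e:filtration}
[\cA_1,\cA_m]\subset\cA_m .
\end{equation}

For $D,D'\in\cA$, we write $D\equiv D'$ when $D-D'\in h\cA$. \emph{Modulo $h\cA$, smooth functions and $T$ commute with every element of $\cA$.} Let $\cP:=\cC^\infty(\cM)[E]$ be the algebra of polynomials in $E$ with smooth coefficients. To $b=\sum a_mE^m\in\cP$ we associate $\widehat b:=\sum a_mT^m\in\cA$. Modulo $h\cA$, the map $b\mapsto\widehat b$ respects products and sends conjugates to adjoints. Moreover,
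\begin{equation}\label{e:PNF}
\Ph-\lambda_0\equiv N-\widehat F .
\end{equation}

Each $D\in\cA$ is a semiclassical differential operator, and we denote by $\sigma(D)$ its symbol at $h=0$. The map $\sigma$ is multiplicative, $\sigma(D^*)=\overline{\sigma(D)}$, and
\[
\sigma(a)=a,\qquad\sigma(A)=H_2,\qquad\sigma(B)=H_3,\qquad\sigma(T)=\sigma(h)=0 .
\]
Thus $\sigma(\Ph)=\cE$, and \emph{$\sigma(D)$ is bounded on $\cE^{-1}(\lambda_0)$ for every $D\in\cA$}.

\subsection{A priori estimates}

\begin{lemm}\label{l:apriori}
For every $D\in\cA$, one has $\|D\psi_h\|=\cO(1)$.
\end{lemm}

\begin{proof}
For smooth $u$, put $\|u\|_\hor^2:=\|Au\|^2+\|Bu\|^2$. Since $iT=AB-BA$,
\begin{equation}\label{e:T}
|\la Tu,v\ra|=|\la Bu,Av\ra-\la Au,Bv\ra|\leq\|u\|_\hor\|v\|_\hor .
\end{equation}
Take $v=Qu$, for which $\|v\|_\hor\leq\|Q\|_{\cC^0}\|u\|_\hor+C\|u\|$. As $\la Nu,u\ra=\|u\|_\hor^2$, we get
\begin{equation}\label{e:energy}
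(1-\|Q\|_{\cC^0})\|u\|_\hor^2\leq|\la(\Ph-\lambda_h)u,u\ra|+C\|u\|\big(\|u\|_\hor+\|u\|\big).
\end{equation}

Let $n_m$ be the maximum of $\|L\psi_h\|$ over words $L$ with at most $m$ letters, and let $D\in\cA_m$. We have $[A^2,D]=2A[A,D]-[A,[A,D]]$, the same identity for $B$, and $\Ph-N\in\cA_1$. By \eqref{e:filtration}, there are therefore $D_1,D_2,D_3\in\cA_m$ with
\[
(\Ph-\lambda_h)D\psi_h=[\Ph,D]\psi_h=(AD_1+BD_2+D_3)\psi_h .
\]
Apply \eqref{e:energy} to $u=D\psi_h$, moving $A$ and $B$ to the other side of the scalar product. This gives $\|u\|_\hor^2\leq C_Dn_m(\|u\|_\hor+n_m)$. Hence, with a new constant,
\[
\|D\psi_h\|_\hor\leq C_D\,n_m\qquad\text{for all } m\geq0\text{ and } D\in\cA_m .
\]
Using \eqref{e:T}, and this bound for both $D\in\cA_m$ and $TD\in\cA_{m+1}$, we find
\[
\|TD\psi_h\|^2\leq\|D\psi_h\|_\hor\|TD\psi_h\|_\hor\leq C_D'\,n_mn_{m+1}.
\]
Every word with $m+1$ letters has the form $AD$, $BD$ or $TD$ with $D\in\cA_m$. So $n_{m+1}^2\leq C_mn_mn_{m+1}$, that is, $n_{m+1}\leq C_mn_m$. We conclude by induction from $n_0=1$.
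\end{proof}

\subsection{The functional at infinity}

For each of the countably many words $L$, the linear forms $a\mapsto\la aL\psi_h,\psi_h\ra$ are uniformly bounded on $\cC^0(\cM)$. After a diagonal extraction, which changes neither $\nu$ nor $w$, we can thus define
\begin{equation}\label{e:Lambda}
\Lambda(D):=\lim_{h\to0}\la D\psi_h,\psi_h\ra-\int\sigma(D)\,dw,\qquad D\in\cA .
\end{equation}
This linear form vanishes on $h\cA$, and $\Lambda(a)=\int a\,d\nu_\infty$ for $a\in\cC^\infty(\cM)$.

\begin{lemm}\label{l:Lambda}
For every $D\in\cA$, one has $\Lambda(DD^*)\geq0$ and $\Lambda(DN)=\Lambda(D\widehat F)$.
\end{lemm}

\begin{proof}
For $s\in\cC_c^\infty(T^*\cM)$, formula \eqref{e:wD} and the Cauchy--Schwarz inequality give
\[
\Big|\int\sigma(D)s\,dw\Big|=\lim_{h\to0}|\la\Op_h(s)\psi_h,D^*\psi_h\ra|\leq\|s\|_{L^2(w)}\lim_{h\to0}\|D^*\psi_h\| .
\]
By density, $\int|\sigma(D)|^2dw\leq\lim\|D^*\psi_h\|^2$, which is the first claim. Next, both terms in \eqref{e:Lambda} vanish on $D(\Ph-\lambda_0)$, by \eqref{e:eigen} and \eqref{e:w}. The second claim then follows from \eqref{e:PNF}.
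\end{proof}

\section{Support of the limit measure}\label{s:support}

For $k\geq0$, define the level
\[
\Sigma_k^\pm:=\big\{(q,E)\in\cM\times\IR:\ \pm E>0,\ F(q,E)=(2k+1)|E|\big\}.
\]
Equivalently, $\Sigma_k^\pm$ is the graph of $E=U/(\pm(2k+1)+Q)$ over the open set $\{U>0\}$. These sets are pairwise disjoint.

\begin{prop}\label{p:support}
There is a unique compactly supported nonnegative Radon measure $\mu_\infty$ on $\cM\times\IR$ such that $\Lambda(\widehat b)=\int b\,d\mu_\infty$ for all $b\in\cP$. Its projection to $\cM$ is $\nu_\infty$, and
\[
\supp\mu_\infty\subset\big(\{U\geq0\}\times\{0\}\big)\cup\bigcup_{k\geq0}\big(\Sigma_k^+\cup\Sigma_k^-\big).
\]
\end{prop}

\subsection{Ladder operators}

Let $Z_\pm:=A\pm iB$. Then $Z_\pm^*=Z_\mp$ and $Z_\mp Z_\pm=N\mp T$. Computing $Z_\pm Z_\mp Z_\pm$ in two ways gives $(N\pm T)Z_\pm=Z_\pm(N\mp T)$, whence
\begin{equation}\label{e:ladder}
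NZ_\pm^k\equiv Z_\pm^k(N\mp2kT),\qquad k\geq0 .
\end{equation}

\begin{lemm}\label{l:product}
Let $\Pi_k^\pm:=\prod_{j=0}^{k-1}\big(F\mp(2j+1)E\big)\in\cP$, with $\Pi_0^\pm=1$. For all $b\in\cP$ and $k\geq0$,
\[
\Lambda\big(\widehat{|b|^2}\,\widehat{\Pi_k^\pm}\big)\geq0 .
\]
\end{lemm}

\begin{proof}
By \eqref{e:ladder},
\[
Z_\mp^{k+1}Z_\pm^{k+1}=Z_\mp^k(N\mp T)Z_\pm^k\equiv Z_\mp^kZ_\pm^k\big(N\mp(2k+1)T\big).
\]
Lemma~\ref{l:Lambda} allows us to replace the last $N$ by $\widehat F$ inside $\Lambda$, and $\widehat F\mp(2k+1)T$ is central modulo $h\cA$. By induction on $k$, we obtain $\Lambda(\widehat c\,Z_\mp^kZ_\pm^k)=\Lambda(\widehat c\,\widehat{\Pi_k^\pm})$ for all $c\in\cP$. For $c=|b|^2$, the left-hand side equals $\Lambda(DD^*)\geq0$ with $D=\widehat b\,Z_\mp^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:support}}

By Lemma~\ref{l:product} with $k=0$, the form $(b,c):=\Lambda(\widehat{b\overline c})$ is a nonnegative Hermitian form on $\cP$. Let $\mathcal H$ be the Hilbert space obtained from it by quotient and completion.

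If $a\in\cC^\infty(\cM)$ and $r>\|a\|_{\cC^0}$, then $r^2-|a|^2$ is the square of a smooth real function, so $(ab,ab)\leq r^2(b,b)$. Multiplication by functions therefore extends to a $*$-representation of $\cC^0(\cM)$ on $\mathcal H$. Next, fix $E_0>\|U\|_{\cC^0}/(1-\|Q\|_{\cC^0})$ and write
\[
E_0\mp E=\frac{1}{1\pm Q}\,\Pi_1^\pm+\Big(E_0-\frac{U}{1\pm Q}\Big).
\]
The coefficient of $\Pi_1^\pm$ and the last term are squares of smooth positive functions on $\cM$. Lemma~\ref{l:product} with $k=0,1$ thus gives $|(Eb,b)|\leq E_0(b,b)$. So multiplication by $E$, which is symmetric, extends to a selfadjoint operator on $\mathcal H$ of norm at most $E_0$. It commutes with $\cC^0(\cM)$. By the spectral theorem, the two actions combine into a $*$-representation $\rho$ of $\cC^0(\cM\times[-E_0,E_0])$. The positive linear form $b\mapsto(\rho(b)1,1)$ is the required measure $\mu_\infty$. It is unique by the Stone--Weierstrass theorem, and it projects to $\nu_\infty$ since $\Lambda(a)=\int a\,d\nu_\infty$.

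Lemma~\ref{l:product} now reads $\int|b|^2\Pi_k^\pm\,d\mu_\infty\geq0$. By density, this holds for all continuous $b$, so every $\Pi_k^\pm$ is nonnegative on $\supp\mu_\infty$. Let $(q,E)$ be a point of the support. Choosing the sign of $E$, we get
\[
\prod_{j=0}^{k-1}\big(F(q,E)-(2j+1)|E|\big)\geq0\qquad\text{for all }k\geq1 .
\]
If $E=0$, the case $k=1$ says that $U(q)\geq0$. If $E\neq0$, the factors decrease to $-\infty$. Unless one of them vanishes, the product ending with the first negative factor is negative, which is impossible. Hence $(q,E)$ belongs to some $\Sigma_j^\pm$.\qed

\section{Invariance properties}\label{s:invariance}

On $\cM\times\IR$, introduce the vector field $\cX$ and the operator $\cL$ given by
\[
\cX:=UX+\Omega_F+X(F)E\partial_E,\qquad \cL b:=\cX(b)+X(F)b ,
\]
where $\Omega_F=\Omega_U-E\Omega_Q$.

\begin{prop}\label{p:invariance}
For every $b\in\cC^1(\cM\times\IR)$, one has $\int\cL b\,d\mu_\infty=0$.
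\end{prop}

\subsection{Removing the squares of the ladder operators}

\begin{lemm}\label{l:squares}
For every $b\in\cP$, one has $\Lambda(\widehat b\,Z_\pm^2)=0$.
\end{lemm}

\begin{proof}
Let $D:=\widehat b\,Z_\pm^2$. By \eqref{e:PNF} and \eqref{e:ladder}, $[\Ph,D]\equiv[N,D]\equiv\mp4DT$. Thus $DT=\mp\frac14[\Ph,D]+hD'$ for some $D'\in\cA$. For smooth $u$, the eigenvalue equation gives $\la[\Ph,D]u,\psi_h\ra=-\la(\Ph-\lambda_h)u,D^*\psi_h\ra$. By Lemma~\ref{l:apriori}, it follows that
\begin{equation}\label{e:gain}
|\la Tu,D^*\psi_h\ra|\leq C\big(\|(\Ph-\lambda_h)u\|+h\|u\|\big).
\end{equation}
We show that the high frequencies of $\psi_h$ are, up to a small error, of the form $Tu$.

Write $|p|^2:=H_1^2+H_2^2+H_3^2$, and set $s_0:=\theta(|p|^2)$ and $s_j:=(1-s_0)H_j/|p|^2$ for $j=1,2,3$. These are symbols of order at most $0$, and $1-s_0=\sum_{j=1}^3s_jH_j$. Let $R\geq1$. We quantize them with the parameter $\hbar:=h/R$, setting $G_j:=\Op_\hbar(s_j)$. Since $-i\hbar X=T/(hR)$, $-i\hbar X_\perp=A/R$ and $-i\hbar V=B/R$, the composition rule gives
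\begin{equation}\label{e:high}
\operatorname{Id}-G_0=\frac1R\Big(\frac1h\,TG_1+G_2A+G_3B\Big)+\cO_{L^2\to L^2}(\hbar).
\end{equation}
Here and in the rest of the proof, all bounds are uniform in both $h$ and $R$.

For a fixed vector field $Y$, the operators $G_j$, $[Y,G_1]$ and $[Y,[Y,G_1]]$ are uniformly bounded on $L^2$. For a fixed function $f$, one has $[f,G_1]=\cO(\hbar)$. See Appendix~\ref{a:pdo} for both facts. We write $[A^2,G_1]=2[A,G_1]A+[A,[A,G_1]]$, do the same for $B$, and note that $[QT,G_1]=-ih^2[QX,G_1]$. As $A\psi_h$ and $B\psi_h$ are bounded, we find
\[
\|(\Ph-\lambda_h)G_1\psi_h\|=\|[\Ph,G_1]\psi_h\|\leq Ch .
\]
So \eqref{e:gain} with $u=G_1\psi_h$ gives $\la TG_1\psi_h,D^*\psi_h\ra=\cO(h)$. Then \eqref{e:high} yields
\[
|\la D\psi_h,\psi_h\ra-\la DG_0\psi_h,\psi_h\ra|\leq C/R .
\]
For fixed $R$, we have $G_0=\Op_h(\theta(|p|^2/R^2))$. By \eqref{e:wD}, the second scalar product therefore tends to $\int\sigma(D)\theta(|p|^2/R^2)\,dw$ as $h\to0$. Letting $R\to\infty$, we get $\Lambda(D)=0$ by dominated convergence.
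\end{proof}

\subsection{Commuting with a contact vector field}

For $a\in\cC^\infty(\cM)$, let
\[
\xi_a:=aX-\Omega_a=aX-V(a)X_\perp+X_\perp(a)V .
\]
This is the contact vector field with Hamiltonian $a$. In particular, $\xi_1=X$. Although $\xi_a$ carries no factor $h$, its commutator with $\Ph$ is an admissible test operator.

\begin{lemm}\label{l:contact}
One has $[\xi_a,\Ph]\in\cA$ and, for every $b\in\cP$,
\[
\Lambda\big(\widehat b\,[\xi_a,\Ph]\big)=-\int b\,\cL a\,d\mu_\infty .
\]
\end{lemm}

\begin{proof}
When $[\xi_a,X_\perp]$ and $[\xi_a,V]$ are computed from \eqref{e:frame}, the components along $X$ cancel. One finds
\[
[\xi_a,A]=\alpha_{11}A+\alpha_{12}B,\qquad[\xi_a,B]=\alpha_{21}A+\alpha_{22}B,
\]
with
\[
\alpha_{11}=X_\perp Va,\quad\alpha_{12}=-Ka-X_\perp^2a,\quad\alpha_{21}=a+V^2a,\quad\alpha_{22}=-VX_\perp a .
\]
The trace is $\alpha_{11}+\alpha_{22}=[X_\perp,V]a=-X(a)$. Hence $[\xi_a,N]\in\cA$, and
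\[
[\xi_a,N]\equiv-X(a)N+S,\qquad S:=(\alpha_{11}-\alpha_{22})(A^2-B^2)+(\alpha_{12}+\alpha_{21})(AB+BA).
\]
Since $Z_\pm^2=A^2-B^2\pm i(AB+BA)$, the operator $S$ is a combination of $Z_+^2$ and $Z_-^2$ with smooth coefficients.

Next, $[\xi_a,X]+X(a)X=[X,\Omega_a]$ is a combination of $X_\perp$ and $V$. So $[\xi_a,T]\in\cA$ and $[\xi_a,T]\equiv-X(a)T$. Altogether, $[\xi_a,\Ph]\in\cA$ and
\[
[\xi_a,\Ph]\equiv-X(a)(N+QT)+\xi_a(Q)T+\xi_a(W)+S .
\]
Multiply on the left by $\widehat b$ and apply $\Lambda$. The term $S$ disappears by Lemma~\ref{l:squares}, and $N+QT$ may be replaced by $U$ by Lemma~\ref{l:Lambda}. What remains is $-\int b\,\big(UX(a)+\xi_a(F)\big)\,d\mu_\infty$. Finally, $\Omega_a(F)=-\Omega_F(a)$, so that
\[
UX(a)+\xi_a(F)=UX(a)+\Omega_F(a)+aX(F)=\cL a.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:invariance}}

The measure $\mu_\infty$ has compact support, and $\cP$ is dense in $\cC^1(\cM\times[-E_0,E_0])$. It is thus enough to treat $b=aE^m$ with $a\in\cC^\infty(\cM)$ and $m\geq0$. Set $J:=[T^m\xi_a,\Ph]$. Because $[T,\Ph]=-ih^2[\xi_1,\Ph]$, we have
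\[
J=T^m[\xi_a,\Ph]+\sum_{j=0}^{m-1}T^j[\xi_1,\Ph]\,T^{m-1-j}(-ih^2\xi_a).
\]
Now $-ih^2\xi_a\in\cA$ and $-ih^2\xi_a\equiv aT$. Hence $J\in\cA$, and
\[
J\equiv T^m[\xi_a,\Ph]+maT^m[\xi_1,\Ph].
\]
Since $\cL1=X(F)$, Lemma~\ref{l:contact} gives
\[
\Lambda(J)=-\int E^m\big(\cL a+maX(F)\big)\,d\mu_\infty=-\int\cL(aE^m)\,d\mu_\infty .
\]

We claim that $\Lambda(J)=0$. The eigenvalue equation gives $\la J\psi_h,\psi_h\ra=0$, so we only need $\int\sigma(J)\,dw=0$. If $m\geq1$, then $\sigma(J)=0$. If $m=0$, then $\sigma(J)=\{\ell,\cE\}$, where $\ell(q,p):=p(\xi_a)$. In that case, apply \eqref{e:w} to the compactly supported function $\ell\,\theta(H_1/R)\,\theta(\cE-\lambda_0)$:
\[
\int\Big(\theta\Big(\frac{H_1}{R}\Big)\{\ell,\cE\}+\frac{\ell}{R}\,\theta'\Big(\frac{H_1}{R}\Big)\{H_1,\cE\}\Big)\,dw=0 .
\]
On $\cE^{-1}(\lambda_0)$, we have $|\ell|\leq C(1+|H_1|)$. Both brackets are bounded there, being the symbols of $[\xi_a,\Ph]$ and $[\xi_1,\Ph]$, which belong to $\cA$. The integrand is therefore bounded uniformly in $R\geq1$, and it tends pointwise to $\{\ell,\cE\}$ as $R\to\infty$. Dominated convergence proves the claim.\qed

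\section{Summary of the properties of $\mu_\infty$}\label{s:summary}

It remains to restrict Proposition~\ref{p:invariance} to each level. Set
\[
\overline\mu_\infty:=\mathbf 1_{\{E=0\}}\,\mu_\infty,\qquad\mu^\pm_{k,\infty}:=\mathbf 1_{\Sigma_k^\pm}\,\mu_\infty .
\]

\begin{theo}\label{t:lifted}
Let $\lambda_0\in\IR$ be arbitrary. The measure $\mu_\infty$ projects to $\nu_\infty$, and
\[
\mu_\infty=\overline\mu_\infty+\sum_{k=0}^\infty\big(\mu^+_{k,\infty}+\mu^-_{k,\infty}\big).
\]
The terms of this sum are finite nonnegative measures with the following properties.
\begin{enumerate}
\item[(S.1)] The measure $\overline\mu_\infty$ is supported in $\{W\leq\lambda_0\}\times\{0\}$.
\item[(S.2)] The measure $\mu^\pm_{k,\infty}$ is carried by $\Sigma_k^\pm$, a closed subset of $\cM\times\IR^*$ contained in $\{W<\lambda_0\}\times\IR^*_\pm$.
\item[(P.1)] For all $a\in\cC^1_c(\{W<\lambda_0\})$, one has $\int Y_W(a)\,d\overline\mu_\infty=0$.
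\item[(P.2)] For all $b\in\cC^1_c(\cM\times\IR^*)$, one has $\int E^{-1}\cX(b)\,d\mu^\pm_{k,\infty}=0$.
\item[(P.3)] For all $a\in\cC^1(\cM)$, one has $\int_{\{W=\lambda_0\}\times\{0\}}\big(\Omega_W(a)+X(W)a\big)\,d\overline\mu_\infty=0$.
\end{enumerate}
\end{theo}

\begin{proof}
The decomposition, (S.1) and (S.2) follow from Proposition~\ref{p:support}.

We have $\cX(E)=EX(F)$ and $\cX(F)=(U-EQ)X(F)=FX(F)$. On $\{E\neq0\}$, it follows that $\cX(F/E)=0$ and $\cL(b/E)=\cX(b)/E$. The function $\Theta:=\theta\big(F/E\mp(2k+1)\big)$ is thus annihilated by $\cX$. It equals $1$ on $\Sigma_k^\pm$ and $0$ on all the other levels. Proposition~\ref{p:invariance}, applied to $\Theta b/E$, gives (P.2).

Now apply Proposition~\ref{p:invariance} to $a(q)\theta(E/\delta)$, with $a\in\cC^1(\cM)$. As $\delta\to0$, the function $(E/\delta)\theta'(E/\delta)$ stays bounded and tends pointwise to $0$. We obtain
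\begin{equation}\label{e:zero}
\int\big(X(Ua)+\Omega_U(a)\big)\,d\overline\mu_\infty=0 .
\end{equation}
Recall that $\Omega_U(U)=0$. Replacing $a$ by $a/U$ in \eqref{e:zero} gives (P.1). Replacing $a$ by $a\,\theta(U/\delta)$ and letting $\delta\to0$ as before gives (P.3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\overline\nu_\infty$ and $\nu^\pm_{k,\infty}$ be the projections of $\overline\mu_\infty$ and $\mu^\pm_{k,\infty}$ to $\cM$. They add up to $\nu_\infty$. Since $U>0$ on $\cM$, property (P.1) holds for every $a\in\cC^1(\cM)$, which is the claim on $\overline\nu_\infty$. For the same reason, $\Sigma_k^\pm$ is a compact subset of $\cM\times\IR^*$. In (P.2), we may thus take a function $b$ that equals $a(q)$ near $\Sigma_k^\pm$. On that set,
\[
E^{-1}\cX(b)=\frac UE\,Y_W(a)-\Omega_Q(a)=\big(\pm(2k+1)+Q\big)Y_W(a)-\Omega_Q(a)=Y^\pm_{W,Q,k}(a).
\]
This gives the claim on $\nu^\pm_{k,\infty}$.
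\end{proof}

\appendix

\section{Reminder on semiclassical analysis}\label{a:pdo}

We refer to \cite[Ch.~5 and~14]{Zw} and \cite[App.~E]{DZ}. Let $S^m$ be the class of symbols on $T^*\cM$ satisfying $|\partial_q^\alpha\partial_p^\beta s|\leq C_{\alpha\beta}\la p\ra^{m-|\beta|}$ in local coordinates, uniformly in $h$. Let $\Psi_h^m$ be the corresponding class of operators. We fix a quantization $\Op_h$ built from a finite atlas, so that $\Op_{h/R}(s)=\Op_h(s(q,p/R))$. For $s\in S^m$ and $s'\in S^{m'}$,
\begin{gather*}
\Op_h(s)\Op_h(s')-\Op_h(ss')\in h\Psi_h^{m+m'-1},\qquad \Op_h(s)^*-\Op_h(\overline s)\in h\Psi_h^{m-1},\\
\tfrac ih[\Op_h(s),\Op_h(s')]-\Op_h(\{s,s'\})\in h\Psi_h^{m+m'-2}.
\end{gather*}
Elements of $\Psi_h^0$ are bounded on $L^2$, uniformly in $h$. A smooth function $f$ belongs to $\Psi_h^0$, and a vector field $Y$ satisfies $-ihY-\Op_h(p(Y))\in h\Psi_h^0$. Consequently,
\[
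[Y,\Psi_h^0]\subset\Psi_h^0,\qquad[f,\Psi_h^0]\subset h\Psi_h^{-1}.
\]
These are the commutator bounds used, with parameter $\hbar$, in Lemma~\ref{l:squares}.

For $D\in\cA$ and $s\in\cC_c^\infty(T^*\cM)$, the rules above and the definition of $w$ give
\begin{equation}\label{e:wD}
\la D\Op_h(s)\psi_h,\psi_h\ra\to\int\sigma(D)s\,dw,\qquad\|\Op_h(s)\psi_h\|\to\|s\|_{L^2(w)} .
\end{equation}
The choice $D=\Ph-\lambda_0$ gives the first part of \eqref{e:w}. The second part follows from $\la[\Op_h(s),\Ph]\psi_h,\psi_h\ra=0$.

Two more facts are needed in Appendix~\ref{a:comparison} only. For $s\in S^0$, one has $\|\Op_h(s)\|_{L^2\to L^2}\leq C\sup|s|+o(1)$ with $C$ independent of $s$. If moreover $s\geq0$, then $\operatorname{Re}\la\Op_h(s)u,u\ra\geq-C_sh\|u\|^2$ (G\aa rding's inequality).

\section{Comparison with the microlocal lift}\label{a:comparison}

Let $\chi\in\cC_c^\infty([-2,2],[0,1])$ be equal to $1$ on $[-1,1]$. For $R>1$ and $0<\varepsilon<1$, set
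\[
\kappa:=\Big(1-\chi\Big(\frac{|p|^2}{R}\Big)\Big)\Big(1-\chi\Big(\frac{\varepsilon H_1}{\sqrt{1+H_2^2+H_3^2}}\Big)\Big)\in S^0 .
\]
Say that $f(q,E)$ has order $0$ if all derivatives in $q$ of $\partial_E^jf$ are $\cO(\la E\ra^{-j})$, for every $j$. Since $|H_1|\asymp\la p\ra$ on $\supp\kappa$, the symbol $\kappa f(q,hH_1)$ then belongs to $S^0$, uniformly in $h$. For $D\in\cA$, put
\[
I_h(D,f):=\big\la\Op_h\big(\kappa f(q,hH_1)\big)\psi_h,D^*\psi_h\big\ra .
\]
In \cite[\S3.4]{AR}, the lift of $\nu_\infty$ is defined as a limit of $I_h(1,f)$, for $f\in\cC_c^\infty(\cM\times\IR)$, as $h\to0$, then $R\to\infty$, then $\varepsilon\to0$. The local Weyl quantization used there differs from ours by $\cO(h)$. Passing to a further subsequence, we may assume that $\Lambda$ is defined.

\begin{lemm}
Fix $\varepsilon$. Every limit $\mu'$ of $f\mapsto I_h(1,f)$, as $h\to0$ and then $R\to\infty$, is equal to $\mu_\infty$.
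\end{lemm}

\begin{proof}
By G\aa rding's inequality, $\mu'$ is a nonnegative measure. We compute its moments. Write
\[
1-\kappa=\chi(|p|^2/R)+r\,(1+H_2^2+H_3^2).
\]
On $\supp r$, one has $1+H_2^2+H_3^2\geq c_\varepsilon|p|^2\geq c_\varepsilon R$. Hence $r\in S^{-2}$ and $\sup|r|\leq C_\varepsilon/R$. The last term is quantized as $\Op_h(r)(1+N)+\cO(h)$. Lemma~\ref{l:apriori} and \eqref{e:wD} then give
\begin{equation}\label{e:cmp}
\lim_{R\to\infty}\limsup_{h\to0}|I_h(D,1)-\Lambda(D)|=0 .
\end{equation}
By Lemma~\ref{l:apriori} and Appendix~\ref{a:pdo}, we also have $\limsup_{h\to0}|I_h(D,f)|\leq C_D\sup|f|$ and
\[
I_h(D,af)=I_h(Da,f)+o(1),\qquad I_h(D,Ef)=I_h(DT,f)+o(1),
\]
whenever $a\in\cC^\infty(\cM)$ and the functions involved have order $0$. For $t\geq1$, set $\chi_t:=\chi(E/t)$ and $f_t:=(1-\chi_t)/E$, so that $|f_t|\leq1/t$. Then
\[
I_h(1,aE^m\chi_t)=I_h(aT^m,1)-I_h(aT^{m+1},f_t)+o(1).
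\]
Together with \eqref{e:cmp}, this yields
\[
\int aE^m\chi_t\,d\mu'=\int aE^m\,d\mu_\infty+\cO_{a,m}(1/t).
\]
Taking $a=1$ and $m$ even, Fatou's lemma gives $\int E^m\,d\mu'\leq E_0^m\,\mu_\infty(\cM\times\IR)$. So $\mu'$ is finite and supported in $\{|E|\leq E_0\}$. Letting $t\to\infty$, we see that $\mu'$ and $\mu_\infty$ agree on $\cP$, hence are equal.
\end{proof}

\end{document}
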